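\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\D}{{\cal D}}
\newcommand{\m}{\mathfrak m}
\begin{document}
\begin{center}
{\Large Baryon and Lepton Numbers as Generators of $E_6$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
If all quarks and leptons lie in the ${\bf 27}$, then $(B-L)$ is the only
combination of $B$ and $L$ which can be gauged within $E_6$. We show that $B$
and $L$ can be separate generators of $E_6$ when some right-handed fermions
come from the adjoint. The representations of dimension below 351 allow
exactly three such assignments, and all their anomalies vanish. For one of
them we construct a three-family model without mirror fermions. At the price
of a tuning similar to doublet-triplet splitting, it has no proton decay at
order $1/M_{GUT}^2$, to all orders in the couplings. The exotic masses break
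$B$ by one unit, and this cannot be avoided. More generally, for arbitrary
embeddings and arbitrary vector-like fermions, we prove that a simple unified
group cannot contain baryon triality as an unbroken $Z_3$, unless it is
$SU(N)$ and the colour anomaly of its fundamental representation is divisible
by three.
\end{abstract}

\newpage

In the standard model the baryon and lepton currents are conserved only
classically. For $K=B$ or $L$ one has \cite{hooft}
\begin{equation}
\partial j_K\ \sim\ g_2^2\,\Tr(KT_3^2)\,W^a\widetilde W^a
+g_Y^2\,\Tr(KY^2)\,F\widetilde F ,\label{anom}
\end{equation}
where the electric charge is $T_3+Y$ and the traces run over left-handed
fermions. One family contributes $1/2$ to the first trace and $-1/2$ to the
second, for $B$ as well as for $L$.

Paschos, Sarkar and So \cite{pss} observed that experiment does not fix $B$
and $L$ for the exotic fermions of $E_6$. They identified $(B-L)$ with a
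generator and gave $B=L=-1/2$ to the two exotic doublets, which cancels the
first trace in eq.~(\ref{anom}). Their $B$ and $L$ are, however, not
symmetries. The second trace becomes $-1$ per family, and the $E_6$ gauge
interactions violate $(B+L)$. Moreover, the scalar which makes the exotic
fermions heavy needs $B=L=0$ in one coupling and $B=L=1$ in another. Our
purpose is to remove these three defects by making $B$ and $L$ generators of
$E_6$, and then to find out how much of this symmetry can remain unbroken.

Let us first recall what is known. $B$ and $L$ can be gauged as separate
$U(1)$ factors \cite{gauged}. Baryon number has been embedded in the product
groups $SU(6)\times SU(2)$ \cite{bc} and $SU(4)\times SU(3)\times SU(3)$
\cite{fo}. It is a generator of the simple groups $SU(15)$ and $SU(16)$
\cite{su16}, but those models cancel their anomalies with mirror families. For
$E_6$ it was concluded in \cite{kim} that baryon number cannot be gauged.

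Proton decay can be suppressed by drawing the light fermions from different
unified multiplets \cite{bc,fg,paths}, and we borrow this idea. Fornal and
Grinstein \cite{fg} removed the decay in $SU(5)$ at tree level by tuning
masses, and in loops by realizing $SU(5)$ non-linearly. An exactly stable
proton follows from baryon triality \cite{ir}, the $Z_3$ generated by
$\exp[2\pi i(B-2Y)/3]$. This is known to conflict with the conventional
unified multiplets \cite{hex}. The fate of the proton has recently been
classified for the minimal unified theories, which have no exotic fermions
\cite{fates}. Our bounds allow any number of them.

We use the usual embedding $G_{std}\subset SU(5)\subset SO(10)\subset E_6$,
where $G_{std}=SU(3)_c\times SU(2)_L\times U(1)_Y$. The non-trivial
irreducible representations of dimension below 351 are ${\bf 27}$,
$\overline{\bf 27}$ and ${\bf 78}$. Under
$SU(5)\times U(1)_\chi\times U(1)_\psi$ \cite{slansky},
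\begin{align}
{\bf 27}&={\bf 10}_{-1,1}+\bar{\bf 5}_{3,1}+{\bf 1}_{-5,1}
+{\bf 5}_{2,-2}+\bar{\bf 5}_{-2,-2}+{\bf 1}_{0,4},\nonumber\\
{\bf 78}&=({\bf 24}+{\bf 1}+{\bf 1})_{0,0}
+[\,{\bf 10}_{4,0}+{\bf 10}_{-1,-3}+\bar{\bf 5}_{3,-3}+{\bf 1}_{-5,-3}
+{\rm conj.}\,].\label{branch}
\end{align}
We write $p=(\chi,\psi)$. For the known fermions the available values are
\begin{align*}
Q,\ u^c,\ e^c:&\quad p=(-1,1),\ (4,0),\ (-1,-3);\\
d^c,\ L_1:&\quad p=(3,1),\ (-2,-2),\ (-2,2),\ (3,-3),
\end{align*}
where $L_1$ is the lepton doublet and $(-2,2)$ comes from the
$\overline{\bf 27}$. The Weyl reflection in the root ${\bf 1}_{-5,-3}$
commutes with $SU(5)$. It exchanges $(4,0)$ with $(-1,-3)$ and $(3,1)$ with
$(-2,-2)$, and fixes the other three values. Assignments related by it are
gauge equivalent.

Suppose that two commuting generators of $E_6$, which also commute with
$G_{std}$, take the values $B$ and $L$ on the known fermions. The centralizer
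of $G_{std}$ has rank three. After a gauge rotation, $Y,B,L$ therefore span
the same space as $Y,\chi,\psi$, and each known multiplet has a definite $p$,
the same in all families. The vectors $(Y,B,L)$ of $Q,u^c,L_1$ are linearly
independent, and those of $d^c,e^c$ are fixed combinations of them. The
vectors $(Y,p)$ must have the same properties, which means
\begin{equation}
\begin{gathered}
p_d=-2p_Q-p_u,\qquad p_L=-p_Q-p_u-p_e,\\
p_u+4p_Q\ \hbox{ and }\ p_L+3p_Q\ \hbox{ are linearly independent.}
\end{gathered}\label{cond}
\end{equation}
Conversely, these conditions guarantee that $B$ and $L$ are linear
combinations of $Y,\chi,\psi$.

We now solve them. If $p_Q=(4,0)$, then $p_d$ is $(-7,-1)$, $(-12,0)$ or
$(-7,3)$, and none of these is available. The reflection then also excludes
$p_Q=(-1,-3)$, so $p_Q=(-1,1)$. Up to the reflection two cases remain.
\begin{itemize}
\item[1.] $p_u=(-1,1)$, so that $p_d=(3,-3)$ and $p_L=(2,-2)-p_e$. The choice
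$p_e=(-1,1)$ gives $p_L+3p_Q=0$ and fails. The other two choices are
reflections of each other and satisfy eq.~(\ref{cond}).
\item[2.] $p_u=(-1,-3)$, so that $p_d=(3,1)$ and $p_L=(2,2)-p_e$. The choice
$p_e=(-1,-3)$ gives $p_L=(3,5)$ and fails. The other two choices satisfy
eq.~(\ref{cond}).
\end{itemize}
{\it There are thus exactly three assignments for which $B$ and $L$ are both
generators of $E_6$.} All have $p_Q=(-1,1)$, and they are
\begin{center}\small
\begin{tabular}{c|cccc|cc}
&$u^c$&$d^c$&$L_1$&$e^c$&$20B$&$20L$\\ \hline
(a)&$(-1,1)$&$(3,-3)$&$(3,1)$&$(-1,-3)$&$16Y+\chi+5\psi$&$5\chi+5\psi$\\
(b)&$(-1,-3)$&$(3,1)$&$(3,1)$&$(-1,1)$&$-8Y-3\chi+5\psi$&$-24Y+\chi+5\psi$\\
(c)&$(-1,-3)$&$(3,1)$&$(-2,2)$&$(4,0)$&$16Y-4\chi$&$-24Y+\chi+5\psi$
\end{tabular}
\end{center}
Each of them needs the ${\bf 78}$. Indeed, if $Q,u^c,e^c$ share one value of
$p$, every generator obeys $2K(Q)=K(u^c)+K(e^c)$. Among the combinations of
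$B$ and $L$ only $(B-L)$ does so. This is the obstruction met in
\cite{pss,kim}. No group of rank lower than that of $E_6$ can gauge both $B$
and $L$, since $G_{std}$ already has rank four.

These directions in the Cartan algebra have appeared before, with other
meanings. The $B$ of (b) is the leptophobic charge of $E_6$ \cite{lepto},
which has the wrong value on the $u^c$ of the ${\bf 27}$. The two generators
of (a) occur in \cite{martin} as $(B-L)$ and an additional $U(1)$.

We build a model on (a). Here $B-L=(4Y-\chi)/5$ is the $SO(10)$ generator used
in \cite{pss}, whose names for the exotic fermions we keep. The charges are
listed in table~1.

\begin{table}[tbp]
\centering
\caption{One family of fermions below the unification scale, for assignment
(a). The scalars $H$ and $S$ have the charges of $L_3$ and $L_s$.}
\vskip .15in
\begin{tabular}{||c|c|cc|rrr||}
\hline\hline
Origin&Field&$SU(3)_c\times SU(2)_L$&$(\chi,\psi)$&$Y$&$B$&$L$\\ \hline
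${\bf 27}$&$Q$&$(3,2)$&$(-1,1)$&$1/6$&$1/3$&0\\
&$u^c$&$(\bar3,1)$&$(-1,1)$&$-2/3$&$-1/3$&0\\
&$L_1$&$(1,2)$&$(3,1)$&$-1/2$&0&1\\
&$\nu^c$&$(1,1)$&$(-5,1)$&0&0&$-1$\\
${\bf 78}$&$d^c$&$(\bar3,1)$&$(3,-3)$&$1/3$&$-1/3$&0\\
&$e^c$&$(1,1)$&$(-1,-3)$&1&0&$-1$\\ \hline\hline
${\bf 27}$&$D_1$&$(3,1)$&$(2,-2)$&$-1/3$&$-2/3$&0\\
&$D_2$&$(\bar3,1)$&$(-2,-2)$&$1/3$&$-1/3$&$-1$\\
&$L_2$&$(1,2)$&$(-2,-2)$&$-1/2$&$-1$&$-1$\\
&$L_3$&$(1,2)$&$(2,-2)$&$1/2$&0&0\\
&$L_s$&$(1,1)$&$(0,4)$&0&1&1\\
&$d'^c$&$(\bar3,1)$&$(3,1)$&$1/3$&$2/3$&1\\
&$e'^c$&$(1,1)$&$(-1,1)$&1&1&0\\
${\bf 78}$&$d'$&$(3,1)$&$(-3,3)$&$-1/3$&$1/3$&0\\
&$e'$&$(1,1)$&$(1,3)$&$-1$&0&1\\
\hline\hline
\end{tabular}
\end{table}

The fermions are three ${\bf 27}$'s and three adjoints $\Psi_i$. An adjoint
scalar takes the value $\Sigma=\sigma(6Y+2\chi+2\psi)$. By
eq.~(\ref{branch}), the eigenvalues $n$ of $\Sigma/\sigma$ on the ${\bf 78}$,
outside the algebra of $SU(3)_c\times SU(2)_L\times U(1)^3$, are the following
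and their negatives:
\begin{equation}
\begin{gathered}
{\bf 24}:\ -5;\qquad {\bf 10}_{4,0}:\ 9,\,4,\,14;\qquad
{\bf 10}_{-1,-3}:\ -7,\,-12,\,-2;\\
\bar{\bf 5}_{3,-3}:\ 2,\,-3;\qquad {\bf 1}_{-5,-3}:\ -16 .
\end{gathered}
\end{equation}
The order is $Q,u^c,e^c$ in a ${\bf 10}$ and $d^c,L_1$ in a $\bar{\bf 5}$. None
of them vanishes, so the unbroken gauge symmetry is exactly
$G_{std}\times U(1)_B\times U(1)_L$. We give the adjoint fermions the mass
terms
\begin{equation}
-\tfrac12m_{ij}\Tr\Psi_i\Psi_j
+\tfrac12\kappa_{ij}\Tr[\Sigma,\Psi_i][\Sigma,\Psi_j]+h.c.,
\end{equation}
with $\kappa$ invertible. The second term can arise from the exchange of
heavier adjoint fermions. A component with eigenvalue $n$ has the mass matrix
$m+n^2\sigma^2\kappa$. For $m=-4\sigma^2\kappa$, only the components with
$n=\pm2$ remain light. These are precisely $d^c,e^c$ and their partners
$d',e'$.

This is a tuning, and it has to be imposed on the renormalized masses. We
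denote by $\mu_d,\mu_e$ (collectively $\mu$) whatever is left of these masses,
and by $M$ the scale of the heavy fields. From scalar ${\bf 27}$'s we keep
light one doublet $H$ and one singlet $S$, with $\langle S\rangle\ll M$.

The light fermions of a family are a complete ${\bf 27}$ and two conjugate
pairs. Since $E_6$ has no cubic invariant, every anomaly of
$G_{std}\times U(1)_B\times U(1)_L$ vanishes. For example, the exotic doublets
contribute $-1/2$ to $\Tr(BT_3^2)$. The pairs $D_1D_2$, $d'd'^c$, $e'e'^c$ and
$L_2L_3$ contribute $-\frac13+\frac13+1-\frac12=\frac12$ to $\Tr(BY^2)$. Both
terms of eq.~(\ref{anom}) are cancelled.

Because $H$ and $S$ have $B-L=0$, a renormalizable coupling needs a fermion
bilinear with $B-L=0$. It must be a doublet with $B=0$ or a singlet with
$B=0,\pm1$. Table~1 then gives the most general Yukawa and mass terms,
\begin{align}
{\cal L}={}&(\lambda_uQu^c+\lambda_\nu L_1\nu^c+\lambda_sL_2L_s)H
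+(\lambda_dQd^c+\lambda_eL_1e^c)H^\dagger\nonumber\\
&+(\lambda_DD_1D_2+\lambda_LL_2L_3)S
+(\lambda_d'd'd'^c+\lambda_e'e'e'^c)S^\dagger\nonumber\\
&+\mu_d\,d'd^c+\mu_e\,e'e^c+h.c.\label{lag}
\end{align}
The couplings to $H$ and $S$ descend from
${\bf 27}\cdot{\bf 27}\cdot{\bf 27}$, and those to $H^\dagger$ and $S^\dagger$
from ${\bf 27}\cdot{\bf 78}\cdot{\bf 27}^\dagger$. The Clebsch--Gordan
coefficients are non-zero, as they are for all charge-conserving terms of these
two invariants.

One scalar with $B=L=1$ now gives $SU(2)_L$-invariant masses to all the charged
exotic fermions. For $\mu\ll\langle S\rangle$ the remaining fermions are the
three known families, with the correct $B$ and $L$, and the singlets
$\nu^c,L_s$. The discrete symmetry which had to be imposed in \cite{pss} to
keep $D_1,D_2,L_2,L_3$ from mixing with the known fermions is not needed.

The electroweak instanton vertex contains one factor $QQQL_1L_2L_3$ for each
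family, and it conserves both $B$ and $L$. Once $\langle S\rangle\neq0$,
however, the $L_2L_3$ lines can be closed by their mass, and the usual process
with $\Delta B=\Delta L=3$ returns. The cancellation of the anomaly therefore
does not by itself protect a baryon asymmetry.

We turn to proton decay. Let $N_D$ be $+1$ on $D_1,d'$ and $-1$ on $D_2,d'^c$.
Let $N_E$ be $+1$ on $e'$ and $-1$ on $e'^c$. For $\mu=0$ both numbers are
conserved by eq.~(\ref{lag}) and by the vacuum. They are carried only by heavy
particles, so a nucleon and its decay products have $N_D=N_E=0$.

Nucleon decay changes the number of colour triplets minus antitriplets by
three. Weak instantons change it by nine and cannot do this. There are no light
coloured scalars, so operators of dimension five or less do not change it at
all. At order $1/M^2$ the amplitude must therefore contain exactly one
dimension six operator, made of three triplet fermion fields and one colourless
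fermion field, or the conjugate of such an operator. There are two cases.
\begin{itemize}
\item[1.] At least one triplet is exotic. The exotic triplet fields
$D_1,D_2^\dagger,d',d'^{c\dagger}$ all have $N_D=+1$, so the operator has
$N_D>0$.
\item[2.] All three triplets are ordinary quarks. Gauge invariance requires the
fourth field to have $B=-1$ and $L=0$. By table~1 it is $e'^{c\dagger}$, so the
operator has $N_E=1$.
\end{itemize}
In neither case can renormalizable vertices restore $N_D=N_E=0$. Hence {\it for
$\mu=0$ every nucleon decay amplitude vanishes at order $1/M^2$, to all orders
in the couplings and whatever heavy fields are exchanged.}

A further insertion is needed, either of $\mu$ or of a dimension five operator
such as $S^\dagger S\,e'e^c/M$. With Yukawa couplings of order one, the usual
amplitude is multiplied by a factor of order $\mu/\langle S\rangle$ or
$\langle S\rangle/M$. The argument is unchanged if $\nu^c$ obtains a Majorana
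mass from a scalar with $B=0$ and $L=2$. In that case $L$ is conserved modulo
two, and the only new term in eq.~(\ref{lag}) is $\nu^c\nu^c$.

One would like to do better, by breaking $B$ in units of three so that the
proton is exactly stable. We show first that no choice of $E_6$ representations
allows this. The argument adapts the counting of massless states used in
\cite{index} for $R$ symmetries.

Consider any finite set of fermions $R$, with the embedding used above. Suppose
that before electroweak breaking only three families and some $G_{std}$
singlets are massless, and that there is one light Higgs doublet. Let $s$ be an
unbroken symmetry which commutes with $G_{std}$. We allow it to be the product
of an element of $E_6$ and a flavour rotation commuting with $E_6$. Massive
fermions form a self-conjugate representation of the unbroken group. For
$h\in G_{std}$ they therefore drop out of
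\begin{equation}
f(sh)=\Tr_R(sh)-\overline{\Tr_R(sh)} .\label{f}
\end{equation}

The quark masses are non-degenerate and all three families mix. Hence $s$ acts
on $Q,u^c,d^c$ by family-independent phases $q,u,d$, and the Yukawa couplings
give $q^2ud=1$. The multiplet $(3,2)_{-5/6}$ occurs only once in the
${\bf 78}$, so $s$ acts on it by a phase. We remove this phase by a hypercharge
rotation, after which $s$ commutes with $SU(5)$. On the maximal torus of
$G_{std}$, the function $f(sh)$ is then invariant under the Weyl group of
$SU(5)$.

The thirty weights of ${\bf 10},\bar{\bf 5}$ and their conjugates are distinct
and non-zero, so we may compare their coefficients. We find $u=q$, and that the
traces of $s$ over the three $e^c$ and the three $L_1$ are $3q$ and $3d$. Since
$s$ is unitary, it acts on them by the phases $q$ and $d$. Its action on
$QQQL_1$ is $q^3d=q^2ud=1$, and the other dimension six operators of
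\cite{wein} are invariant in the same way. Thus {\it every such symmetry allows
$\Delta B=\Delta L=1$.}

The field $S$ breaks this unavoidable combination and nothing else. A similar
comparison within $\bar{\bf 5}_{3,-3}$, whose doublet is heavy, shows that no
such symmetry can forbid $\mu_d$. The tuning cannot be replaced by a symmetry.

This argument depends on the $SU(5)$ embedding. One may hope to escape it with
another embedding, or another group, and suitably chosen exotic fermions. For
baryon triality we can exclude this under much weaker assumptions.

Let $G$ be a compact, simple, simply connected group, with $G_{std}$ embedded
in any way. Let $R$ be any anomaly-free representation of $G$ which gives three
families, singlets and massive fermions as before. Suppose that an unbroken
element $g\in G$ commutes with $G_{std}$ and has $g^3=1$. Suppose that it acts
on $Q$, $L_1$ and $H$ by family-independent phases $q$, $\ell$ and $\eta$,
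preserves the Yukawa couplings, and forbids $QQQL_1$. The last condition means
$\ell\neq1$. Baryon triality has these properties. Our result is the following.
\begin{quote}
{\it Such an element can exist only if $G=SU(N)$ and the integer $a$ is
divisible by three, where $\Tr_{\bf N}Z^3=a\Tr_{\bf 3}Z^3$ for colour
generators $Z$.}
\end{quote}
This excludes every embedding in an orthogonal, symplectic or exceptional
group. It also excludes every $SU(N)$ whose fundamental contains just one
colour triplet and colour singlets.

The proof compares two expansions of the function $f$ of eq.~(\ref{f}). Let
$x_i$ be a basis of the weight lattice of $G$. On the maximal torus, $f$ is a
Laurent polynomial in the $e^{x_i}$ with integer coefficients, and it is odd in
$x$. Its linear Taylor term vanishes because $G$ is simple, and its cubic term
vanishes because $R$ is anomaly free. Hence
\begin{equation}
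f=\theta(x)+\theta_7(x)+\dots,
\end{equation}
where $\theta$ and $\theta_7$ are Weyl invariants of degrees five and seven. It
follows that $f$ lies in the fifth power of the ideal generated by the
$e^{x_i}-1$, and that its leading form $\theta$ has integer coefficients.

Choose the maximal torus to contain $g$ and the torus of
$SU(3)_c\times SU(2)_L$. Denote the colour weights by $z_1,z_2,z_3$, with zero
sum, and the weak weights by $\pm y$. Put $\omega=e^{2\pi i/3}$. For $h$ in the
smaller torus, $f(gh)$ belongs to the ring
$\mathbb Z[\omega][e^{\pm z_1},e^{\pm z_2},e^{\pm y}]$. We expand it in powers
of the ideal
\[
\m=(\omega-1,\ e^{z_1}-1,\ e^{z_2}-1,\ e^{y}-1).
\]
Since $3=-\omega^2(\omega-1)^2$, the leading forms are polynomials over
$\mathbb F_3$ in $t,z_1,z_2,y$. Here $t$ stands for $\omega-1$, and the number
$3$ has the leading form $-t^2$.

If a weight of $G$ takes the value $\omega^j$ on $g$ and restricts to $\nu$,
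then $\omega^je^\nu-1$ has the linear part $jt+\nu$. We mark this linear
substitution, taken modulo three, by a hat. Then $f(gh)$ lies in $\m^5$, and its
form of degree five is $\hat\theta$.

We can also compute $f(gh)$ from the light fermions. Put $c=\sum e^{z_i}$ and
$w=e^y+e^{-y}$. The phases of $u^c$ and $d^c$ are $\bar q\bar\eta$ and
$\bar q\eta$, so
\begin{equation}
f(gh)=3(qc-\bar q\bar c)(w-\eta-\bar\eta)+3(\ell-\bar\ell)(w-2)
+{\rm const.}
\end{equation}
We have
$qc-\bar q\bar c=3(q-\bar q)+(q-\bar q)(c-3)+\bar q(c-\bar c)\in\m^3$. Also
$w-\eta-\bar\eta\in\m^2$, because $2-\eta-\bar\eta$ is $0$ or $3$. The first
term therefore lies in $\m^7$. The second has the leading form $\pm t^3y^2$,
because $\ell\ne1$. The constant must then lie in $\m^5$ as well. We obtain
\begin{equation}
\hat\theta=\epsilon\,t^3y^2+\lambda\,t^5,\qquad
\epsilon\neq0\ \hbox{ in }\mathbb F_3 .\label{key}
\end{equation}

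In particular $\theta\not\equiv0$ modulo three. The only simple groups with an
invariant of degree five are $SU(N)$, $Spin(10)$ and $E_6$, so all others are
excluded. For these three we use the derivation
$\D=\sum x_i^3\,\partial/\partial x_i$. Modulo three it sends every linear form
to its cube, so it commutes with the hat. It is the first Steenrod power, and
eq.~(\ref{adams}) below is a case of Adams' integrality theorem \cite{adams},
which we derive directly.

Take $G=Spin(10)$ or $E_6$. Expand $f$ in the variables
$\xi_i=2\sinh(x_i/2)=x_i+x_i^3/24+\dots$. The series is odd, and its
denominators are powers of two. If $\theta'$ is its term of degree seven, then
$\theta_7=\theta'+\D\theta/24$. Therefore
\begin{equation}
24\,\theta_7\equiv\D\theta\pmod 3 .\label{adams}
\end{equation}
The basic invariants have degrees $2,4,5,6,8$ for $Spin(10)$ and
$2,5,6,8,9,12$ for $E_6$. In both cases $24\,\theta_7=rP\theta$, where $r$ is
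rational and $P$ is the integral quadratic invariant equal to one on the
coroots. Neither $P$ nor $\theta$ vanishes modulo three. By Gauss' lemma, $r$
has no three in its denominator. Eqs.~(\ref{key}) and (\ref{adams}) give
\[
r\hat P\hat\theta=\D\hat\theta=2\epsilon\,t^3y^4+2\lambda\,t^7\neq0 .
\]
So $\hat P$ is independent of the $z_i$. On the colour torus
$P=k_3(z_1^2+z_1z_2+z_2^2)$, where $k_3$ is the embedding index of colour.
Hence $k_3$ is divisible by three.

But colour commutes with the torus generated by $T_3$ and $Y$. The centralizer
of this torus has a Dynkin diagram which is a subdiagram of $D_5$ or $E_6$ with
at most four nodes. Its simple factors are of type $A_1,\dots,A_4$ or $D_4$.
Each has index one in $G$, and at most two of them can contain $SU(3)$.

An $SU(3)$ inside one of these factors has index one, with a single exception:
the embedding in $Spin(8)$ for which the vector becomes an octet. In that case
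the centre of $SU(3)$ maps into the centre of $Spin(8)$, which has order four.
It therefore acts trivially, and there are no quarks. Thus $k_3$ is $1$ or $2$,
which is a contradiction.

Finally take $G=SU(N)$. Let $c_j$ be the elementary symmetric functions of the
$N$ weights of the fundamental, with $c_1=0$. Then
$\theta=kc_5+\beta c_2c_3$. The numbers $k,\beta$ are integers, because the
integer polynomials in the weights form a free module over
$\mathbb Z[c_2,\dots,c_N]$ with $1$ as a basis element. Modulo three,
$\D c_3=5c_5-2c_2c_3=c_2c_3-c_5$. With $\beta'=k+\beta$ we therefore have
\begin{equation}
\hat\theta=\beta'\hat c_2\hat c_3-k\,\D\hat c_3 .
\end{equation}
Let $C_2,C_3$ be the elementary symmetric functions of the $z_i$, so that
$\D C_3=C_2C_3$. The $\hat c_j$ are polynomials in $t,y^2,C_2,C_3$. Hence
$\hat c_2$ is even in $z$, and
\[
\hat c_3=aC_3+t(\alpha C_2+\gamma y^2)+\delta t^3 .
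\]
The part of $\hat\theta$ which is odd in $z$ is $aC_3(\beta'\hat c_2-kC_2)$,
and by eq.~(\ref{key}) it vanishes. Suppose that $a$ is not divisible by three.
Then $\beta'\hat c_2=kC_2$, and at $z=0$ we are left with
\[
\hat\theta=-k\,\D(\gamma ty^2+\delta t^3)=-k\gamma\,(t^3y^2+2ty^4).
\]
Eq.~(\ref{key}) has no $ty^4$ term, so $k\gamma=0$. This gives $\epsilon=0$, a
contradiction, and the proof is complete.

We should state the limits of these results. We have not decided whether an
$SU(N)$ model with $a$ divisible by three exists. Outside the usual embedding
in $E_6$, we have treated only elements of order three. Product groups do
escape the bound \cite{bc,dk}. In our $E_6$ model the vacuum is an input, and
we have not fitted the fermion masses or the gauge couplings, or studied the
cosmology of the exotic particles.

To summarize, $B$ and $L$ in $E_6$ can be gauge charges rather than labels. We
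have shown that
\begin{itemize}
\item[(1)] with the ${\bf 27}$, $\overline{\bf 27}$ and ${\bf 78}$ there are
exactly three assignments which make both of them generators, so that they are
free of all anomalies and conserved by all $E_6$ interactions;
\item[(2)] in assignment (a) one scalar with $B=L=1$ makes all the charged
exotic fermions heavy, and with tuned adjoint masses nucleon decay is absent at
order $1/M^2$;
\item[(3)] the breaking of $B$ by one unit is unavoidable in $E_6$, and no
simple group contains an unbroken $Z_3$ of baryon triality, except possibly
$SU(N)$ with a colour anomaly of the fundamental divisible by three.
\end{itemize}

\end{document}
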